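# A Universal Bound on the Atom Loss after Weak Collapse

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the atom loss that follows the collapse of an attractive Bose-Einstein condensate, within the Gross-Pitaevskii equation with three-body recombination. For a spherically symmetric cloud with the density tail of a weak collapse, we prove that at most a constant times $|a|^{-1}\sqrt{\hbar(t+t_{\rm d})/m}$ atoms are lost in a time $t$, where $a$ is the scattering length, $m$ the atom mass and $t_{\rm d}$ the dissipation time. The bound holds through any hot spot or further collapses, is uniform in the recombination coefficient, and is attained for $t\sim t_{\rm d}$. We also prove that the atom number does not jump at a spherical weak collapse in the limit of vanishing recombination. For a convex box without symmetry we obtain the bound with a growth exponent $3/4$ in place of $1/2$.

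## I. Introduction

A collapsing wave sharpens until a small-scale mechanism absorbs part of it. A *strong* collapse carries a finite part of the wave into the singularity, whereas in a *weak* one the collapsing part shrinks to nothing and a tail remains [1]. An attractive three-dimensional Bose-Einstein condensate is the standard example of the second kind. Its tail has density $\propto 1/r^2$, and the absorbing mechanism is three-body recombination.

Let $\alpha<0$ and $\eta>0$ be the dimensionless strengths of the interaction and the recombination. If only the collapsing core is absorbed, the fractional loss follows Zakharov's law, $\Delta N/N\propto\eta^{1/2}/\alpha^2$ [1]. Eigen *et al.* [2] isolated single collapse events in a box trap. They found that the loss does fall with increasing $|\alpha|$, but as $\Delta N/N\approx13\,\eta^{1/4}/|\alpha|$. Morris *et al.* [3] reproduced these data in spherically symmetric simulations with $\eta\ge3\times10^{-5}$, and traced the deviation from Zakharov's law to the time *after* the density peak. By extrapolating to small $\eta$ they recovered Zakharov's law for the first event.

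The aftermath is the least understood stage. The tail keeps flowing inwards, and it can feed a hot spot or a series of further collapses [3–6]. The scaling argument does not prevent such a sink from absorbing a finite part of the cloud in a time that vanishes with $\eta$. Rigorous results cover global existence for $\eta>0$ [7], and the existence and finite-codimensional stability of self-similar collapse for $\eta=0$ [8,9]. The limit $\eta\to0$ beyond the singularity has been explored numerically [10]. We know of no quantitative bound on the loss in the aftermath that is uniform in $\eta$.

In this article we prove such a bound. For a spherical cloud with a weak-collapse tail, the *total* loss in a dimensionless time $t$ obeys

$$\frac{\Delta N}{N}\le \text{const}\times\left(\frac{\eta^{1/2}}{\alpha^2}+\frac{t^{1/2}}{|\alpha|}\right).$$

The first term is Zakharov's law. The second caps everything that happens afterwards, and does not involve $\eta$.

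Section II states the general *loss bound*, Section III proves the *persistence of the tails* on which it rests, and Section IV derives the consequences for *weak collapse*.

## II. Loss Bound

We use the Gross-Pitaevskii equation in the dimensionless form of Ref. [2],

$$i\partial_t\psi=-\nabla^2\psi+\alpha|\psi|^2\psi-i\eta|\psi|^4\psi,\qquad \alpha=\frac{8\pi aN}{L},\quad\eta=\frac{N^2mK_3}{\hbar L^4}.\tag{1}$$

Here $N$ is the initial atom number and $K_3$ the recombination coefficient. Lengths are in units of the box size $L$, times are in units of $2mL^2/\hbar$, and $\psi$ initially has unit norm.

The trap $\Omega$ is either $\mathbb R^3$ or a bounded convex open set with $\psi=0$ on its wall. We speak of the *spherical case* if $\Omega$ is $\mathbb R^3$ or a ball centred at the origin, and $\psi$ is radial.

Setting $u=\sqrt{|\alpha|/2}\,\psi$ leaves one parameter:

$$i\partial_tu+\nabla^2u+2|u|^2u+i\delta|u|^4u=0,\qquad\delta=\frac{4\eta}{\alpha^2}.\tag{2}$$

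The dissipation time is $\delta$, and the dissipation length is $\sqrt\delta$. We take initial states in $H^2\cap H^1_0(\Omega)$. For $\delta>0$ the solution is then global (Appendix A), so the clock can be started at any moment.

We write $\|\cdot\|_p$ for the $L^p$ norm, $\|\cdot\|=\|\cdot\|_2$ and $\langle f,g\rangle=\int f\bar g$. The constants $C$ and $c$ are absolute unless stated otherwise. The loss is

$$D(t)=\|u(0)\|^2-\|u(t)\|^2=2\delta\int_0^t\|u\|_6^6\,dt',\qquad \frac{\Delta N}{N}=\frac{2D}{|\alpha|}.\tag{3}$$

We extend $u(0)$ by zero outside $\Omega$, and measure how much of it varies on scales below $R$ by

$$\omega(R)=\sup_{|\xi|\le R}\|u(0,\cdot+\xi)-u(0,\cdot)\|^2.\tag{4}$$

Finally, we define the length

$$\ell(t)=\sqrt\delta\,\Big(1+\frac t\delta\Big)^{\nu},\qquad \nu=\begin{cases}1/2&\text{in the spherical case},\\ 3/4&\text{in general}.\end{cases}\tag{5}$$

In both cases $\ell^2\ge t+\delta$.

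**Theorem 1.** *There are absolute constants $c_0\in(0,1/4]$ and $C_0$ with the following property. If, for some $R>0$,*

$$\ell(t)^2\le c_0\min\{R^2,\;R^3/\omega(R)\},\tag{6}$$

*then*

$$D(t)+\|u(t)-u(0)\|^2\le C_0\,\omega(R).\tag{7}$$

No smallness is assumed, and neither the energy nor the peak density enters.

To prove this we compare $u$ with a smooth, time-independent state $v\in H^2\cap H_0^1$. Such splittings go back to Calderón [11], and they give a $t^{1/2}$ energy bound for the Navier-Stokes equations with scale-invariant data [12]. There, viscosity controls the remainder. Here we need a different mechanism, because the dissipation vanishes with $\delta$.

Let $w=u-v$ and $Y=\|w\|^2+D$. By Eq. (3),

$$Y(t)-Y(0)=-2\,\mathrm{Re}\,\langle u(t)-u(0),v\rangle.\tag{8}$$

For a fixed $t$, with $\ell=\ell(t)$, put

$$\bar Y=\sup_{[0,t]}Y,\qquad B=\max_{0\le k\le3}\ell^k\|\nabla^kv\|_\infty,\qquad S=\|\nabla^2 v\|+\|v\|_6^3,\qquad Z=\delta t\|v\|_6^6 .$$

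**Proposition 2.** *Suppose that $B\ell\le1$. In the spherical case, suppose also that $v$ is radial and vanishes within $2\ell$ of the origin and of the wall. Then, for $0\le t'\le t$,*

$$|Y(t')-Y(0)|\le C\big[B\ell\,(\bar Y+Z)+tS\bar Y^{1/2}+Z^{1/6}\bar Y^{5/6}\big].\tag{9}$$

*In the spherical case this also holds for $\delta=0$, with $\ell=\sqrt t$, while the solution exists.*

*Proof of Theorem 1.* Write $\omega=\omega(R)$. In Appendix B we construct a $v$ that vanishes within $R$ of the origin and of the wall, is radial in the spherical case, and satisfies

$$\|u(0)-v\|+R^2\|\nabla^2v\|+R\|v\|_6+\max_{0\le k\le3}R^{k+3/2}\|\nabla^kv\|_\infty\le C\omega^{1/2}.\tag{10}$$

Condition (6) gives $2\ell\le R$ and

$$B\ell\le Cc_0^{1/2},\qquad tS\le Cc_0\,\omega^{1/2},\qquad Z\le Cc_0^2\,\omega .$$

For small $c_0$, Proposition 2 and Young's inequality therefore give

$$\bar Y\le C\omega+Cc_0^{1/3}(\bar Y+\omega).$$

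Since $\bar Y$ is finite, a sufficiently small $c_0$ yields $\bar Y\le C\omega$. Together with $\|u(t)-u(0)\|\le\|w(t)\|+\|w(0)\|$, this proves Eq. (7). ∎

## III. Persistence of the Tails

We now prove Proposition 2. We differentiate Eq. (8) and insert Eq. (2). The terms $\langle\nabla^2v,v\rangle$ and $\langle|v|^2v,v\rangle$ are real and drop out. For the mixed terms we use

$$\big||u|^2u-|w|^2w-|v|^2v\big|\le3|v||w|^2+3|v|^2|w|.$$

For the loss term, Hölder's inequality and Eq. (3) give $\delta\iint|u|^5|v|\le Z^{1/6}\bar Y^{5/6}$. Hence

$$|Y(t')-Y(0)|\le4|\mathcal C|+C\big[tS\bar Y^{1/2}+tB^2\bar Y+Z^{1/6}\bar Y^{5/6}\big],\qquad \mathcal C=\int_0^{t'}\!\!\int|w|^2w\,\bar v .\tag{11}$$

Since $tB^2\le B\ell$, only $\mathcal C$ remains to be bounded.

For a general box we use the dissipation. Equation (3) gives $\int_0^t\|w\|_6^6\le C(\bar Y+Z)/\delta$, so

$$|\mathcal C|\le B\Big(\int_0^t\|w\|^2\Big)^{3/4}\Big(\int_0^t\|w\|_6^6\Big)^{1/4}\le CB\,t^{3/4}\delta^{-1/4}(\bar Y+Z).$$

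As $t^{3/4}\delta^{-1/4}\le\ell$ for $\nu=3/4$, this proves Eq. (9) in the general case.

That estimate degenerates as $\delta\to0$, so in the spherical case we must use the oscillation of the integrand. Away from the origin the radial equation is essentially one-dimensional, as in the theory of ring collapse [13]. For the cubic nonlinearity it is a perturbation of the integrable equation of Zakharov and Shabat [14]. Their scattering problem is a known source of low-regularity estimates on the line [15,16]. We use its transfer matrix locally, with forcing, to bound a cubic quantity by a quadratic one.

**Lemma 3.** *Let $I\subset[\ell,\infty)$ be an interval of length $\ell$. Let $q\in C([0,t];H^2(I))\cap C^1([0,t];L^2(I))$ solve*

$$iq_t+q_{rr}+2|q|^2q=G,\qquad G=-\frac2r\,q_r-F.\tag{12}$$

*Put $n=\int_I|q|^2dr$ and $\sigma=\min\{1,\sqrt{\ell n}\}$. For $h\in C_c^\infty(I)$ and $H=\max_{0\le k\le3}\ell^k\|h^{(k)}\|_\infty$,*

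$$\Big|\int_0^t\!\!\int_Ih|q|^2q\,dr\,dt'\Big|\le CH\Big\{\ell n(0)+\ell n(t)+\int_0^t\Big(\frac n\ell+\sigma\!\int_I|F|\,dr\Big)dt'\Big\}.\tag{13}$$

*Proof.* Define

$$U=\begin{pmatrix}0&q\\-\bar q&0\end{pmatrix},\qquad V=i\begin{pmatrix}|q|^2&q_r\\ \bar q_r&-|q|^2\end{pmatrix}.$$

Direct multiplication gives

$$E:=U_t-V_r+[U,V]=-i\begin{pmatrix}0&G\\ \bar G&0\end{pmatrix}.$$

For $x,y\in I$, let $T(x,y)$ solve $T_x=U(x)T$ with $T(y,y)=1$. Then $T_y=-TU(y)$. Since $U$ is traceless and anti-Hermitian,

$$T=\begin{pmatrix}p&b\\-\bar b&\bar p\end{pmatrix},\qquad|p|^2+|b|^2=1,$$

however large $q$ is. In components,

$$p_x=-q(x)\bar b,\qquad b_x=q(x)\bar p,\qquad p_y=\bar q(y)b,\qquad b_y=-q(y)p .\tag{14}$$

The matrix $X=T_t-V(x)T+TV(y)$ satisfies $X_x=U(x)X+E(x)T$ and vanishes at $x=y$. Therefore

$$X=\int_y^xT(x,s)E(s)T(s,y)\,ds .$$

We take the upper right entry. By Eq. (14), $b_{xx}=q_r(x)\bar p-|q(x)|^2b$ and $b_{yy}=-q_r(y)p-|q(y)|^2b$. With $\mathcal L=i\partial_t+\partial_x^2+\partial_y^2$, this gives

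$$\mathcal Lb+2\big(|q(x)|^2+|q(y)|^2\big)b=\int_y^x\big[(1+P_1)G+P_2\bar G\big]ds,\tag{15}$$

where

$$P_1=p(x,s)\,\overline{p(s,y)}-1,\qquad P_2=b(x,s)\,b(s,y).$$

On the other hand, Eq. (12) gives $\mathcal L\int_y^xq\,ds=\int_y^x(G-2|q|^2q)\,ds$. Subtracting, and writing $\beta=b-\int_y^xq\,ds$, we obtain the exact identity

$$2\int_y^x|q|^2q\,ds=\mathcal L\beta+2\big(|q(x)|^2+|q(y)|^2\big)b-\int_y^x\big[P_1G+P_2\bar G\big]ds.\tag{16}$$

From Eq. (14) and $\int_I|q|\le\sqrt{\ell n}$ we have $|b|\le\sigma$ and $|p-1|\le2\sigma$. Also $\beta=\int_y^xq(s)\big[\overline{p(s,y)}-1\big]ds$. Hence

$$|\beta|\le2\ell n,\qquad|P_j|\le4\sigma,\qquad|\partial_sP_j|\le2|q(s)|.\tag{17}$$

Choose $\theta\in C_c^\infty(I)$ with $\int\theta=1$ and $|\theta^{(k)}|\le C\ell^{-1-k}$ for $k\le2$. We multiply Eq. (16) by $\theta(x)h'(y)$, which is bounded by $CH\ell^{-2}$, and integrate over $I\times I\times[0,t]$. After an integration by parts in $y$, the left side is $2\iint h|q|^2q$. The terms on the right are bounded as follows.

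- The term $i\beta_t$ gives at most $CH\ell\,[n(0)+n(t)]$.
- The term $\beta_{xx}+\beta_{yy}$ gives at most $CH\int n/\ell\,dt'$, after moving the derivatives onto $\theta h'$.
- The term with $|q|^2b$ obeys the same bound, since $|b|\le1$.
- The part $-F$ of $G$ gives at most $CH\int\sigma\int_I|F|\,dr\,dt'$.

For the part $-2q_r/r$ of $G$ we integrate by parts in $s$. Using $s\ge\ell$ and Eq. (17),

$$\Big|\int_y^x\frac{P_1}{s}\,q_r(s)\,ds\Big|\le\frac C\ell\Big[\big(|q(x)|+|q(y)|\big)\sqrt{\ell n}+n\Big],$$

and likewise for $P_2\bar q_r$. The average of $|q|$ over $I$ is at most $\sqrt{n/\ell}$, so this part also contributes at most $CH\int n/\ell\,dt'$. ∎

We apply the lemma to $q=w$, for which

$$F=\nabla^2v+2\big(|u|^2u-|w|^2w\big)+i\delta|u|^4u,$$

$$|F|\le F_0+CB|w|^2+\delta|u|^5,\qquad F_0=|\nabla^2v|+C|v|^3 .$$

Cover the radial support of $v$ by intervals $I_j$ of length $\ell$, with midpoints $r_j$ spaced by $\ell/2$. They stay at least $\ell$ away from the origin and the wall, and $r$ is comparable to $r_j$ on $I_j$. Take a subordinate partition of unity $\chi_j$ with $|\chi_j^{(k)}|\le C\ell^{-k}$ for $k\le3$, and put $h_j=4\pi r^2\bar v\chi_j$. Then

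$$H_j\le CBr_j^2,\qquad\sum_jr_j^2n_j\le C\|w\|^2 .$$

For the three parts of $F$ we use, respectively, $\sigma_j\le(\ell n_j)^{1/2}$, $\sigma_j\le1$ and $\sigma_j\le(\ell n_j)^{1/6}$. Hölder's inequality, first on $I_j$ and then in $j$, gives

$$\sum_jr_j^2\sigma_j\int_{I_j}|F|\,dr\le C\big[\ell S\|w\|+B\|w\|^2+\delta\ell^{1/3}\|w\|^{1/3}\|u\|_6^5\big].$$

By Eq. (3), $\delta\int_0^t\|u\|_6^5\le(\delta t)^{1/6}\bar Y^{5/6}$. Summing Eq. (13) over $j$ therefore yields

$$|\mathcal C|\le CB\Big[\Big(\ell+\frac t\ell+Bt+\ell^{1/3}(\delta t)^{1/6}\Big)\bar Y+\ell\,tS\bar Y^{1/2}\Big]\le CB\ell\,\big(\bar Y+tS\bar Y^{1/2}\big),$$

where we used $t,\delta\le\ell^2$ and $B\ell\le1$. No negative power of $\delta$ appears. With Eq. (11), this completes the proof of Proposition 2. ∎

## IV. Weak Collapse

We first start the clock at the collapse. The tail of a weak collapse is expressed by the scale-invariant condition

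$$\omega(R)\le AR\qquad\text{for }\sqrt\delta\le R\le R_0,\tag{18}$$

where $R_0=\infty$ is allowed.

For example, the envelope $|u|+r|\nabla u|\le K/r$ implies Eq. (18) for all $R$, with $A=CK^2$. Indeed, the region $r<2R$ contributes at most $C\int_0^{3R}K^2dr$ to $\omega(R)$, and the rest at most $CR^2\int_R^\infty K^2r^{-2}dr$. The self-similar solution of Ref. [8] obeys this envelope with one $K$ at all times before the singularity.

**Corollary 4.** *Assume Eq. (18), and let $C_A=C_0A\sqrt{(1+A)/c_0}$.*

*(i) As long as $\ell(t)\le R_0\sqrt{c_0/(1+A)}$,*

$$D(t)+\|u(t)-u(0)\|^2\le C_A\,\ell(t).$$

*(ii) Suppose that this range includes $t=\delta$. Suppose also that the tail is present, in the sense that for some $k>0$ the radius $\rho=8C_A\sqrt\delta/k$ satisfies $\int_{r<\rho}|u(0)|^2\ge k\rho$. Then $D(t)\ge c\,k^6C_A^{-3}\sqrt\delta$ for all $t\ge\delta$.*

*Proof.* For (i), take $R=\ell\sqrt{(1+A)/c_0}$ in Theorem 1.

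For (ii), note that $\ell(t)\le2\sqrt\delta$ for $t\le\delta$, so (i) gives $\|u(t)-u(0)\|^2\le k\rho/4$. Hence $\int_{r<\rho}|u(t)|^2\ge k\rho/4$. Hölder's inequality then gives $\|u(t)\|_6^6\ge ck^3\rho^{-3}$, which we insert into Eq. (3). ∎

In the original variables, for $t\ge\delta$ in the range of the corollary,

$$\boxed{\;c_{A,k}\,\frac{\eta^{1/2}}{\alpha^2}\;\le\;\frac{\Delta N}{N}\;\le\;4C_A\,\frac{\eta^{1/2}}{\alpha^2}\Big(1+\frac{\alpha^2t}{4\eta}\Big)^{\nu}.\;}\tag{19}$$

In laboratory units, the spherical upper bound is

$$\Delta N\le\frac{C_A}{4\pi|a|}\sqrt{\frac{\hbar\,(t+t_{\rm d})}{2m}},\qquad t_{\rm d}=\frac{m^2K_3}{8\pi^2\hbar^2a^2}.\tag{20}$$

Equation (19) has three consequences at fixed $A$ and $k$.

First, Zakharov's law gives the exact order of the loss over any fixed number of dissipation times, in every convex box.

Second, a hot spot that kept burning at the peak rate would have $\nu=1$, and is excluded. In the spherical case the loss in a given time is $O(1/|a|)$ for $t\ge t_{\rm d}$, uniformly in $K_3$. Thus the counterintuitive benefit of stronger attraction survives in the bound on the aftermath.

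Third, the empirical law of Ref. [2] cannot describe a prompt event as $\eta\to0$ at fixed $\alpha$. A loss of order $\eta^{1/4}$ requires $t\gtrsim\eta^{1/2}$ in a sphere and $t\gtrsim\eta^{2/3}$ in a cylinder, whereas the dissipation time is $\propto\eta$. This asymptotic statement does not conflict with measurements at finite $\eta$.

We now start the clock before the collapse, fix the initial state, and let the recombination vanish. Here no assumption is made about the damped solution.

**Theorem 5.** *In the spherical case, let $u^0$ be a solution with $\delta=0$ that blows up at $t_{\rm c}<\infty$. Let $D_\delta$ be the loss of the solution $u^\delta$ with the same initial state.*

*(i) As $t\to t_{\rm c}$, $u^0(t)$ converges weakly in $L^2$ to some $u^*$. With $\mu=\|u^0(0)\|^2-\|u^*\|^2$,*

$$\lim_{\tau\downarrow0}\;\limsup_{\delta\downarrow0}\;D_\delta(t_{\rm c}+\tau)\le\mu .$$

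*(ii) Suppose that $\|u^0(t)\|_\infty^2\le K/(t_{\rm c}-t)$, and that $u^0(t)$ satisfies $\omega(R)\le AR$ for all $R>0$ and $t<t_{\rm c}$. Then there are $C,\gamma>0$, depending on $u^0$, such that for all small $\delta$ and all $t\ge0$,*

$$D_\delta(t)\le C\sqrt{(t-t_{\rm c})_++\delta^\gamma}.\tag{21}$$

*(iii) Collapses that satisfy the hypotheses of (ii) exist in every ball and in $\mathbb R^3$.*

The number $\mu$ is the mass that the lossless collapse carries to infinitely small scales. It is positive for collapsing rings [17,18], and $\mu=0$ is the precise meaning of weak collapse. Part (i) thus shows that *no spherical weak collapse produces a jump in the atom number as $\eta\to0$*, whether or not it is self-similar.

*Proof.* Fix a smooth radial $v$ with compact support away from the origin and the wall. The quantity $\bar Y$ is bounded in terms of $\|v\|$ and $\|u^0(0)\|$. Equations (8) and (9), started at any time $t_0$, give

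$$\big|\mathrm{Re}\,\langle u^\delta(t_0+t)-u^\delta(t_0),v\rangle\big|\le C_v\,(t+\delta)^{1/3}$$

for small $t+\delta$. This includes $\delta=0$ if $t_0+t<t_{\rm c}$. Such $v$ are dense in the radial $L^2$ functions, so the weak limit $u^*$ exists.

Next, $\|u^\delta-v\|^2\ge0$ gives

$$\|u^\delta(t_{\rm c}+\tau)\|^2\ge2\,\mathrm{Re}\,\langle u^\delta(t_{\rm c}-\tau),v\rangle-\|v\|^2-2C_v(2\tau+\delta)^{1/3}.$$

By the local theory, $u^\delta(t_{\rm c}-\tau)\to u^0(t_{\rm c}-\tau)$ in $H^2$ as $\delta\to0$. Letting $\delta\to0$, then $\tau\to0$, and then $v\to u^*$, the right side tends to $\|u^*\|^2$. This proves (i).

For (ii), Appendix C gives a $\gamma\in(0,1)$ such that $\|u^\delta-u^0\|\le C\delta^{7/8}$ up to $t_0=t_{\rm c}-\delta^\gamma$. The loss before $t_0$ is therefore $O(\delta^{7/8})$. For small $\delta$ and $R\ge\sqrt\delta$, the state $u^\delta(t_0)$ has

$$\omega(R)\le2AR+C\delta^{7/4}\le(2A+1)R .$$

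Corollary 4(i), started at $t_0$ with $R_0=\infty$, gives Eq. (21).

Part (iii) is proved in Appendix D. ∎

## V. Conclusions and outlook

We have bounded the atom loss in the aftermath of a collapse in terms of the state at a single earlier time. For a weak-collapse tail the loss is at least of Zakharov's order. In spherical symmetry it then grows at most as $\sqrt t$, with a coefficient independent of $K_3$. The proof of Theorem 1 uses the quintic term only through its modulus and Eq. (3). It therefore also covers the elastic three-body interactions considered in Ref. [3], while the solution exists, with constants that depend on the elastic-to-inelastic ratio.

Several questions remain open. We have not shown that a hot spot attains the $\sqrt t$ growth for $t\gg t_{\rm d}$, nor that the loss saturates, and we have not evaluated the constants. Equation (19) assumes the tail condition at the start of the time window. For a fixed smooth initial state we obtain Eq. (21) with some $\gamma>0$, rather than the value $\gamma=1$ suggested by simulations [3]. Finally, it would be interesting to know whether $\nu=1/2$ holds without spherical symmetry, where the one-dimensional integrable structure is unavailable.

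## Appendix A - Global Solutions

Global existence in $\mathbb R^3$ with a harmonic trap is due to Antonelli and Sparber [7]. We give a short proof for our traps.

The Dirichlet Laplacian on $\Omega$ has domain $H^2\cap H_0^1$ [19], which is an algebra. A unique local solution in $C_tH^2\cap C^1_tL^2$ therefore exists, depends continuously on $\delta\ge0$, and continues while its $H^2$ norm is bounded.

Let $\delta>0$. As a map of $\mathbb R^2$, $z\mapsto2i|z|^2z-\delta|z|^4z$ has a Jacobian whose symmetric part is at most $2|z|^2-\delta|z|^4\le1/\delta$. Comparing $u$ with its time translates gives $\|u_t(t)\|\le e^{t/\delta}\|u_t(0)\|$.

Work on a bounded time interval, with constants that may depend on $\delta$. By Eq. (3), $\delta\|u\|_6^6\le\|u_t\|\|u\|$, so $\|u\|_6$ is bounded. Hence

$$f=\nabla^2u+i\delta|u|^4u=-iu_t-2|u|^2u$$

is bounded in $L^2$. The imaginary part of $\langle f,\nabla^2u\rangle$ gives $\delta\int|u|^4|\nabla u|^2\le\|f\|\|\nabla^2u\|$. Sobolev's inequality for $|u|^3$ then gives $\|u\|_{18}^6\le C\|\nabla^2u\|$. Therefore

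$$\|\nabla^2u\|\le\|f\|+\delta\|u\|_6^2\|u\|_{18}^3\le C+C\|\nabla^2u\|^{1/2},$$

and the $H^2$ norm stays bounded.

## Appendix B - Reference State

Let $u_0=u(0)$ and $\omega=\omega(R)$. Let $\varphi_R\ge0$ be a radial mollifier supported in $r\le R$, and put $f=\varphi_R*u_0$. Then $\|f-u_0\|\le\omega^{1/2}$. For $k\ge1$ we have $\int\nabla^k\varphi_R=0$, so

$$\|\nabla^kf\|\le C_kR^{-k}\omega^{1/2}.$$

The Sobolev and Agmon inequalities give

$$\|f\|_6\le CR^{-1}\omega^{1/2},\qquad\|\nabla^kf\|_\infty^2\le C\|\nabla^{k+1}f\|\,\|\nabla^{k+2}f\|\le CR^{-2k-3}\omega\quad(0\le k\le3).$$

In Appendix B, $\nabla^k$ denotes the collection of all derivatives of order $k$.

Let $\Sigma$ be the part of $\Omega$ within $3R$ of the origin or of the wall. Near the origin,

$$\|u_0\|_{L^2(r<3R)}\le\omega^{1/2}+CR\|f\|_6\le C\omega^{1/2}.$$

Near the wall we use convexity. The normal of a supporting plane has a component of modulus at least $1/\sqrt3$ along some coordinate axis. Every point within $3R$ of the wall is therefore moved out of $\Omega$ by one of the six coordinate translations of length $6R$. The integral of $|u_0|^2$ over these points is at most $6\,\omega(6R)\le216\,\omega$. Thus $u_0$ and $f$ both have $L^2(\Sigma)$ norm at most $C\omega^{1/2}$.

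Let $\zeta$ be the convolution of $\varphi_R$ with the indicator of those points of $\Omega$ that are farther than $2R$ from both the origin and the wall. Then $\zeta=1$ on $\Omega\setminus\Sigma$, $\zeta$ vanishes within $R$ of the origin and of the wall, and $|\nabla^k\zeta|\le C_kR^{-k}$. By the product rule, $v=\zeta f$ satisfies Eq. (10).

## Appendix C - Approach to the Singularity

Here constants depend on $u^0$. Write $s=t_{\rm c}-t$, and consider times with $s\ge\delta$ up to which

$$\|u^\delta-u^0\|_\infty\le s^{-1/2}.\tag{22}$$

At such times $\|u^\delta\|_\infty^2+\delta\|u^\delta\|_\infty^4\le C/s$. We use the standard estimate $\||u|^{2j}u\|_{H^2}\le C\|u\|_\infty^{2j}\|u\|_{H^2}$ for $j=1,2$, together with

$$\frac d{dt}\|u^\delta-u^0\|\le\frac Cs\|u^\delta-u^0\|+\frac{C\delta}{s^2}.$$

Gronwall's inequality gives an exponent $e\ge1$, independent of $\delta$, such that

$$\|u^\delta\|_{H^2}+\|u^0\|_{H^2}\le Cs^{-e},\qquad\|u^\delta-u^0\|\le C\delta s^{-e}.$$

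The interpolation $\|f\|_\infty\le C\|f\|^{1/4}\|f\|_{H^2}^{3/4}$ then gives $\|u^\delta-u^0\|_\infty\le C\delta^{1/4}s^{-e}$.

Take $\gamma=1/(8e)$. For $s\ge\delta^\gamma$ the last bound is at most $C\delta^{1/8}$, which strictly improves Eq. (22) when $\delta$ is small. By continuity the estimates hold for all $s\ge\delta^\gamma$, and there $\|u^\delta-u^0\|\le C\delta^{7/8}$.

## Appendix D - Self-Similar Collapse in a Box

Donninger and Schörkhuber [8] proved, with computer assistance, that for some $\kappa\approx0.917$ there is a smooth radial $Q\not\equiv0$ on $\mathbb R^3$ with

$$\nabla^2Q-Q+i\kappa(rQ'+Q)+|Q|^2Q=0,\qquad|Q|+r|Q'|\le\frac C{1+r}.$$

With $s=t_{\rm c}-t$ and $\lambda=\sqrt{2\kappa s}$, the function

$$u_{\rm Z}=\frac{s^{-i/(2\kappa)}}{\sqrt2\,\lambda}\,Q(x/\lambda)$$

solves Eq. (2) with $\delta=0$. It has infinite mass. We localise it by the standard method of solving backwards from an accurate approximation [20]. In $\mathbb R^3$, finite-mass collapses with this profile were constructed in Ref. [9].

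We first bound the higher derivatives of $Q$. Put $g=1+i/\kappa$, $W=Q'+gQ/r$ and $f=g(1-g)Q/r^2-|Q|^2Q$. The profile equation becomes

$$\big(r^{2-g}e^{i\kappa r^2/2}W\big)'=r^{2-g}e^{i\kappa r^2/2}f .$$

Since $r^{2-g}W\to0$ at infinity,

$$r^{2-g}W(r)=-\frac12\int_0^\infty e^{i\kappa y/2}\,\big[\rho^{1-g}f(\rho)\big]_{\rho=\sqrt{r^2+y}}\;dy .$$

Suppose that $Q^{(j)}=O(r^{-1-j})$ for $j\le k$. Differentiating under the integral gives $W^{(j)}=O(r^{-2-j})$ for $j\le k$, and hence $Q^{(k+1)}=O(r^{-2-k})$. By induction, every spatial derivative of $u_{\rm Z}$ of order $k$ is bounded by $C_k(r+\lambda)^{-1-k}$. Using the equation for the time derivatives, $u_{\rm Z}$ is smooth up to $t=t_{\rm c}$ away from the origin.

Let $\chi\in C_c^\infty(\Omega)$ be radial and equal to one near the origin. The residual of $\chi u_{\rm Z}$ in the lossless equation is supported in a fixed annulus and is smooth up to $s=0$. Adding a term $s^jf_j(r)$ supported in that annulus changes the residual by $-ijs^{j-1}f_j+O(s^j)$. For any $n$ we can therefore choose $f_1,\dots,f_n$ successively so that

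$$\tilde u=\chi u_{\rm Z}+\sum_{j=1}^ns^jf_j$$

has residual $\mathcal E=O(s^n)$ in $H^2$. On an interval $0<s\le s_n$, its derivatives of order $k\le2$ are bounded by $K_1s^{-(1+k)/2}$, with $K_1$ independent of $n$.

We seek $u^0=\tilde u+z$, where

$$z(t)=i\int_{t_{\rm c}}^te^{i(t-t')\nabla^2}\Big[\mathcal E+2|\tilde u+z|^2(\tilde u+z)-2|\tilde u|^2\tilde u\Big]dt' .$$

We work in the unit ball of the norm $\sup_{s\le s_n}s^{-n}\big(\|z\|+s\|\nabla^2z\|\big)$, on radial functions with values in $H^2\cap H_0^1$.

The terms linear in $z$ have $L^2$ norm at most $CK_1^2s^{n-1}$ times the norm of $z$, and their Laplacian has the same bound with $s^{n-2}$. After integration they define an operator of norm at most $CK_1^2/(n-1)$, which is below $1/2$ for a fixed large $n$. By the algebra property, the higher-order terms have Lipschitz constant $O(s_n^{n-2})$. The source contributes $O(s_n)$. For small $s_n$ the map is thus a contraction.

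The resulting solution differs from $\chi u_{\rm Z}$ by a function bounded in $H^2$. It therefore blows up at $t_{\rm c}$, with $\|u^0\|_\infty^2\le K/s$. The part $\chi u_{\rm Z}$ obeys the envelope of Section IV. Any remainder $f$ bounded in $H^1_0$ has $\omega(R)\le2R\|f\|\|\nabla f\|$. Hence $\omega(R)\le AR$ uniformly in time. Shifting the origin of time completes the proof of Theorem 5(iii).
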